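\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\df}{def}

\title{Large subsets of sparse random grids without three collinear points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keep each point of the $n\times n$ grid independently with probability $n^{\beta-1}$. The 1968 heuristic of Guy and Kelly predicts that the largest surviving set with no three collinear points has size about $\frac{\pi}{\sqrt3}\sqrt\beta\,n\approx1.814\sqrt\beta\,n$, and the case $\beta=1$ is their conjecture on the no-three-in-line problem. We determine the true constant as $\beta\to0$ and show that it is larger. It is the solution of a variational problem, it is at least $1.907$ for the square, and it is exactly $2$ for a disc of the same area. We also find the corresponding constant in the number of no-three-in-line sets, which disproves the estimate behind the Guy--Kelly conjecture. Both results remain true when four concyclic points are forbidden as well.
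\end{abstract}

\section{Introduction}\label{sec:intro}

How many points of $[n]^2$ can be chosen if no line may contain three of them? This is Dudeney's \textsf{no-three-in-line} problem (see \cite[Section 10.1]{BMP} and \cite[Problem 72]{Green}). Call a set \emph{free} if it has no three collinear points, and \emph{strongly free} if it also has no four concyclic points. For a finite $A\subset\Z^2$, let $\ex(A;3)$ and $\ex(A;3,4)$ be the largest sizes of a free and of a strongly free subset of $A$. Counting by rows gives $\ex([n]^2;3)\le2n$. The main constructions are the following.
\begin{itemize}
\item Hall, Jackson, Sudbery and Wild \cite{HJSW} proved $\ex([n]^2;3)\ge\frac32n-o(n)$. Weighted random processes have recently done slightly better. Prellberg \cite{Prellberg} obtains the constant $1.505$ and reports announcements of constants up to $1.545$.
\item Thiele \cite{Thiele} proved $\ex([n]^2;3,4)\ge n/4-o(n)$. Dong and Xu \cite{DX} raised this to $n/3-o(n)$, as part of their work on cospherical points in every dimension.
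\item If $k\ge3$ points are allowed on each line, then the trivial bound $kn$ is attained for large $n$, by a theorem of Ghosal, Goenka, Grebennikov, Keevash, Kwan and Pham \cite{G6}.
\end{itemize}

The standard quantitative prediction for $\ex([n]^2;3)$ is due to Guy and Kelly \cite{GK}. They showed that $[n]^2$ has $(3/\pi^2+o(1))n^4\log n$ collinear triples. If these behave independently, then the number of free sets of size $cn$ is
\begin{equation}\label{eq:GK}
n^{(c-3c^3/\pi^2+o(1))n}.
\end{equation}
The exponent vanishes at $c=\pi/\sqrt3\approx1.814$, which is the conjectured answer. (The value $1.87$ in \cite{GK} came from a slip, later corrected by Ellmann.) For a random subset of the grid of density $n^{\beta-1}$, the same reasoning predicts the answer $\frac{\pi}{\sqrt3}\sqrt\beta\,n$. Two assumptions are involved, and we test both.

\begin{problem}\label{prob}
Is the estimate \eqref{eq:GK} correct? Do free sets exist all the way up to the size at which their expected number drops below one?
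\end{problem}

We work in an arbitrary planar convex body $K$ of area $1$ and put $V=nK\cap\Z^2$. The unit square gives the usual grid. Let $V_\beta$ contain each point of $V$ independently with probability $n^{\beta-1}$. Let $Z(N)$ and $Z^\circ(N)$ count the free and the strongly free $N$-subsets of $V$.

Lines are measured by $d\ell=d\theta\,dt$, where $\theta\in[0,\pi)$ is the direction and $t$ is the signed distance from the origin. For a probability density $\rho$ on $K$, let $R\rho(\ell)$ be its integral along $\ell$ with respect to arc length. Define the \emph{line energy} and its normalized infimum by
\[
\cE(\rho)=\int (R\rho)^3\,d\ell,\qquad \gamma=\gamma(K)=\frac1{\pi^2}\inf_\rho\cE(\rho).
\]
Our main result determines the extremal size in sparse random grids.

\begin{theorem}\label{thm:random}
For every $\eps>0$ and every sufficiently small fixed $\beta>0$, with probability tending to $1$ as $n\to\infty$,
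\[
(1-\eps)\sqrt{\beta/\gamma}\;n\le\ex(V_\beta;3,4)\le\ex(V_\beta;3)\le(1+\eps)\sqrt{\beta/\gamma}\;n.
\]
\end{theorem}

The same constant governs the enumeration problem in the full grid.

\begin{theorem}\label{thm:count}
For every $\eps>0$, every sufficiently small fixed $c>0$ and all large $n$,
\[
n^{(c-(\gamma+\eps)c^3)n}\le Z^\circ(\lfloor cn\rfloor)\le Z(\lfloor cn\rfloor)\le n^{(c-(\gamma-\eps)c^3)n}.
\]
\end{theorem}

The uniform density has energy $3$, which is the $3$ in \eqref{eq:GK}. It is cheaper to move mass toward the boundary.

\begin{proposition}\label{prop:values}
If $K$ is an ellipse, then $\gamma^{-1/2}=2$. If $K$ is a square, then $1.907<\gamma^{-1/2}\le\pi/\sqrt2$.
\end{proposition}

So the first question in Problem~\ref{prob} has a negative answer: for small $c$, the estimate \eqref{eq:GK} is too small by a factor $n^{\Omega(n)}$. The second has a positive answer in sparse random grids, once the count is corrected. Analogous counting and random problems over finite fields were studied in \cite{RW,CLNZ}. We know of no earlier determination of the constant for either problem in the integer grid.

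We do not reach $\beta=1$. In particular, we do not improve the bounds on $\ex([n]^2;3)$, and we refute the argument for the Guy--Kelly conjecture but not the conjecture itself.

\paragraph{Proof overview and organization.}
Section~\ref{sec:energy} collects facts about the energy. In Section~\ref{sec:entropy} we reveal an arbitrary random free set in a random order and bound from below the information that each point gives about the next. This yields the upper bounds. The use of entropy is in the spirit of Kozma and Samotij \cite{KS}.

Section~\ref{sec:construct} builds a random free set with nearly the largest possible entropy. We remove short cycles by sampling, as in Duke, Lefmann and R\"odl \cite{DLR}, and then run a process with martingale weights. Such weights were used by Martinsson and Steiner \cite{MS} for graphs and by Dhawan \cite{Dhawan} for hypergraphs. The update rule on lines and the use of non-uniform densities appear in \cite{Prellberg} and the work cited there. What we add is the entropy estimate for the process.

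A sequential process needs room for its last point, whereas Theorem~\ref{thm:random} only provides room for an average point. We bridge this gap in Section~\ref{sec:proof}. Because the two entropy bounds match, no part of a typical free set can have much less than its share of the entropy. The theorem of Park and Pham \cite{PP} then places a free set of the right size inside $V_\beta$.

Logarithms are natural. We write $H$ for entropy and $I$ for mutual information, and $o(\cdot)$ refers to $n\to\infty$ with all other parameters fixed.

\section{The line energy}\label{sec:energy}

For each direction, $R\rho$ integrates to $1$ over an interval whose length $W(\theta)$ is the corresponding width of $K$. H\"older's inequality therefore gives
\begin{equation}\label{eq:width}
\cE(\rho)\ge\int_0^\pi W(\theta)^{-2}\,d\theta>0.
\end{equation}
Three points on a line have one in the middle, and $dx\,dy=|x-y|\,ds\,ds'\,d\ell$, where $s,s'$ are the positions of $x,y$ along $\ell$. Hence
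\begin{equation}\label{eq:middle}
\cE(\rho)=3\int_0^1\!\!\iint\rho(x)\rho(y)\rho\bigl((1-r)x+ry\bigr)\,dx\,dy\,dr.
\end{equation}
In particular, the uniform density has energy $3$, and $\gamma$ is invariant under area-preserving affine maps.

\begin{proof}[Proof of Proposition~\ref{prop:values}]
For the disc of radius $a=\pi^{-1/2}$, the bound \eqref{eq:width} equals $\pi^2/4$. The density $\rho(x)=\bigl(2\pi a\sqrt{a^2-|x|^2}\bigr)^{-1}$ has $R\rho=1/(2a)$ on every chord, so it attains this bound.

For the square $[0,1]^2$ we have $W(\theta)=|\cos\theta|+|\sin\theta|$, and the bound \eqref{eq:width} equals $2$. In the other direction, take $\rho(x_1,x_2)=\psi(2x_1-1)\psi(2x_2-1)$ with $\psi(y)=\frac34(1+y^2)$. Let $Y,Y'$ be independent with density $\psi/2$ on $[-1,1]$. Then $\E Y=0$ and $\E Y^2=\frac25$, so $\E\psi((1-r)Y+rY')=\frac{21}{20}-\frac35r(1-r)$. By \eqref{eq:middle},
\[
\cE(\rho)=3\int_0^1\Bigl(\frac{21}{20}-\frac35r(1-r)\Bigr)^2dr=2.7135,
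\]
and $\pi/\sqrt{2.7135}>1.907$.
\end{proof}

Let $\cL$ be the compact space of lines meeting $K$, and let $\ell_{x,\theta}$ be the line through $x$ in direction $\theta$.

\begin{lemma}\label{lem:dual}
The infimum defining $\gamma$ may be taken over smooth densities supported in $K$. Moreover, for every $\eta>0$ there are a positive continuous function $\Phi$ on $\cL$ and a number $A\ge\pi^2(\gamma-\eta)$ with
\[
\min_{x\in K}\int_0^\pi\Phi(\ell_{x,\theta})^2\,d\theta=\int_\cL\Phi^3\,d\ell=A.
\]
\end{lemma}

\begin{proof}
For a probability measure $\rho$ on $K$, let $\hat\rho$ be the image of $\rho\times d\theta$ under $(x,\theta)\mapsto\ell_{x,\theta}$. For a density, $\hat\rho=R\rho\,d\ell$. In general, let $\cE(\rho)$ be the integral of the cube of the density of $\hat\rho$, or $\infty$ if there is no density. Shrinking $\rho$ by a factor $s<1$ toward an interior point of $K$ multiplies $\cE$ by $s^{-2}$. Convolving with a smooth probability density does not increase $\cE$, by convexity and translation invariance. So the infimum is $\pi^2\gamma$ both over measures and over smooth densities.

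For positive continuous $\Psi$ on $\cL$, put $B(\rho,\Psi)=3\int\Psi\,d\hat\rho-2\int\Psi^{3/2}\,d\ell$. Optimizing over scalar multiples of $\Psi$ and using the duality of $L^{3/2}$ and $L^3$ gives $\sup_\Psi B(\rho,\Psi)=\cE(\rho)$. The function $B$ is affine and weakly continuous in $\rho$, which ranges over a compact convex set. It is concave and continuous in $\Psi$. Sion's minimax theorem \cite{Sion} thus gives $\sup_\Psi\min_\rho B=\pi^2\gamma$.

Take a nearly optimal $\Psi=\Phi^2$. Then $\min_\rho B=3a-2b$, where $a$ and $b$ are the minimum and the integral in the statement. Multiplying $\Phi$ by $a/b$ makes these two quantities equal, and it does not decrease $3a-2b$.
\end{proof}

A \emph{lattice line} is a line through two points of $\Z^2$. Its \emph{height} $h(\ell)$ is the Euclidean length of its primitive direction vector. There are $O(L^2)$ directions of height at most $L$. A line through two points of $V$ has height $O(n)$ and contains $O(n/h(\ell))$ points of $V$.

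Let $G$ be continuous on $\cL$ and zero elsewhere, and write $\ell/n$ for $\ell$ dilated by $1/n$. Uniformly for $z\in V$ and $1\le L=O(n)$, we have the following sums over lattice lines:
\begin{align}
\sum_{\ell\ni z,\ h(\ell)\le L}\frac{G(\ell/n)}{h(\ell)^2}&=\frac6{\pi^2}\log L\int_0^\pi G(\ell_{z/n,\theta})\,d\theta+o(\log n),\label{eq:sum1}\\
\sum_{h(\ell)\le L}\frac{G(\ell/n)}{h(\ell)^3}&=\frac6{\pi^2}\,n\log L\int_\cL G\,d\ell+o(n\log n).\label{eq:sum2}
\end{align}
Indeed, primitive vectors have density $6/\pi^2$ in every sector, so \eqref{eq:sum1} follows by partial summation and uniform continuity. For \eqref{eq:sum2}, first sum over the lines in one direction. After dilation they are spaced $1/(nh)$ apart, so their sum is a Riemann sum in $t$.

\section{Bounding the entropy}\label{sec:entropy}

Every free subset of $V$ has $O(n)$ points, and $|V|=(1+o(1))n^2$. Put
\[
g(c)=\int_0^c\frac{3\gamma s^2}{1+9\gamma s^2}\,ds.
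\]
The function $g$ is increasing and convex, with $g'(s)\le3\gamma s^2$ and $g(c)=\gamma c^3-O(c^5)$.

\begin{theorem}\label{thm:entropy}
Let $X_1,\dots,X_N$ be an exchangeable sequence of distinct random points of $V$ that always form a free set. Put $\kappa_t=\log|V|-H(X_{t+1}\mid X_1,\dots,X_t)$. Then
\[
\kappa_t\ge\bigl(g'(t/n)-o(1)\bigr)\log n\qquad(0\le t<N),
\]
where the $o(1)$ depends only on $K$ and $n$.
\end{theorem}

\begin{proof}
By exchangeability,
\[
\Delta_t:=\kappa_{t+1}-\kappa_t=I(X_{t+1};X_{t+2}\mid X_1,\dots,X_t)\ge0.
\]
Fix $1\le t\le N-2$, and let $\mu$ be the law of $X_{t+1}$ given $X_1,\dots,X_t$. Write $P_\mu(\ell)=\sum\mu(y)\mu(y')$, summed over ordered pairs of distinct points of $\ell$.

\begin{claim}\label{cl:pairs}
We have $\Delta_t\ge t\,\E\sum_{\ell\ni X_t}P_\mu(\ell)$.
\end{claim}

\begin{poc}
Condition on $X_1,\dots,X_t$. The pair $(X_{t+1},X_{t+2})$ has both marginals $\mu$. It avoids the set $B$ of pairs of distinct points collinear with some $X_i$, $i\le t$. So its mutual information is at least $-\log(1-\mu^{\otimes2}(B))\ge\mu^{\otimes2}(B)$. No point in the support of $\mu$ lies on a line through two of the $X_i$. Hence $\mu^{\otimes2}(B)=\sum_{i\le t}\sum_{\ell\ni X_i}P_\mu(\ell)$, and the $t$ terms have equal expectations.
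\end{poc}

Fix a small $\eta>0$, and take $\Phi$ and $A$ from Lemma~\ref{lem:dual}. For the rest of this proof, sums over lines are restricted to lattice lines that meet $nK$ and have $\log n\le h(\ell)\le n$. For these lines put
\[
\varphi(\ell)=\frac{\Phi(\ell/n)}{n\,h(\ell)}=O\Bigl(\frac1{n\log n}\Bigr).
\]
Condition on $X_1,\dots,X_{t-1}$. Let $\nu$ be the law of $X_t$, which is also that of $X_{t+1}$. Let $\mu_x$ be the law of $X_{t+1}$ given $X_t=x$, and let $\iota$ be the mutual information of $X_t$ and $X_{t+1}$. Call $y\in\ell$ \emph{light on $\ell$} if $\nu(y)\le\eta\varphi(\ell)$, and let $\nu_\ell$ be the $\nu$-mass of these points.

\begin{claim}\label{cl:linear}
We have
\[
\sum_x\nu(x)\sum_{\ell\ni x}P_{\mu_x}(\ell)\ge(3-12\eta)\sum_\ell\varphi(\ell)^2\nu_\ell-2\sum_\ell\varphi(\ell)^3-O\Bigl(\frac{\iota}{n\log n}\Bigr).
\]
\end{claim}

\begin{poc}
If nonnegative weights $q(y)\le2\eta\varphi$ have sum $Q$, then
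\begin{equation}\label{eq:square}
\sum_{y\ne y'}q(y)q(y')\ge Q^2-2\eta\varphi Q\ge(2-2\eta)\varphi Q-\varphi^2.
\end{equation}
For $x,y$ in the support of $\nu$, put $r(x,y)=\mu_x(y)/\nu(y)$. Put $\varphi(x,y)=\varphi(\ell)$ if $x\ne y$ span one of our lines $\ell$ and both are light on it. Otherwise put $\varphi(x,y)=0$.

Whenever $x$ is light on $\ell$, apply \eqref{eq:square} to the weights $\mu_x(y)$ of the light points $y\in\ell\setminus\{x\}$ with $r(x,y)\le2$. This bounds the left side of the claim from below by
\[
(2-2\eta)\sum_{x,y}\nu(x)\nu(y)\,r\mathbf 1_{r\le2}\,\varphi(x,y)-\sum_\ell\varphi(\ell)^2\nu_\ell.
\]
The nonnegative function $r\log r-r+1$ is bounded away from zero outside $[1-\eta,2]$. So there is a constant $C_\eta$ with
\[
r\mathbf 1_{r\le2}\ge1-\eta-C_\eta(r\log r-r+1)\qquad\text{for all }r\ge0.
\]
The mean of $r\log r-r+1$ under $\nu^{\otimes2}$ is $\iota$. We may therefore replace $r\mathbf 1_{r\le2}$ by $1-\eta$ at a cost $O(\iota\max\varphi)$. A second application of \eqref{eq:square} gives
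\[
\sum_{x,y}\nu(x)\nu(y)\varphi(x,y)\ge\sum_\ell\bigl((2-2\eta)\varphi(\ell)^2\nu_\ell-\varphi(\ell)^3\bigr).
\]
The claim follows because $4(1-\eta)^3-1\ge3-12\eta$.
\end{poc}

Let $D=\log|V|-H(\nu)$. A point $z$ is light on every line through it of height at most $\eta\min\Phi/(n\nu(z))$. Also $\sum_z\nu(z)\log^+(n^2\nu(z))\le D+O(1)$, since $u\log u\ge-1/e$ for $u>0$. Thus \eqref{eq:sum1} and \eqref{eq:sum2} give
\[
\sum_\ell\varphi(\ell)^2\nu_\ell\ge\frac{6A}{\pi^2n^2}\bigl(\log n-D-o(\log n)\bigr),\qquad
\sum_\ell\varphi(\ell)^3=\frac{6A}{\pi^2n^2}\bigl(\log n+o(\log n)\bigr).
\]
Now remove the conditioning. Since $\E D=\kappa_{t-1}$, $\E\iota=\Delta_{t-1}$ and $t=O(n)$, the two claims yield
\[
\Delta_t\ge\frac{6At}{\pi^2n^2}\bigl((1-12\eta-o(1))\log n-3\kappa_{t-1}\bigr)-o(1)\Delta_{t-1}.
\]
Sum over $1\le t<T$, where $T=sn<N$, and use $0\le\kappa_0\le\kappa_{t-1}\le\kappa_T=O(\log n)$. We obtain
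\[
\kappa_T\ge\frac{3As^2}{\pi^2}\bigl((1-12\eta)\log n-3\kappa_T\bigr)-o(\log n).
\]
Solving for $\kappa_T$ and letting $\eta\to0$ proves the theorem.
\end{proof}

Define the \emph{deficiency} of a random free set $S\subset V$ by
\[
\df(S)=\frac{\E|S|\log n-H(S)}{n\log n}.
\]
For $T=O(n)$ we have $T\log|V|-\log T!=T\log n+O(n)$. So, in the setting of Theorem~\ref{thm:entropy},
\begin{equation}\label{eq:defkappa}
\df(\{X_1,\dots,X_T\})=\frac1{n\log n}\sum_{t<T}\kappa_t+o(1).
\end{equation}

\begin{corollary}\label{cor:upper}
Uniformly in $N$, we have $Z(N)\le n^{N-g(N/n)n+o(n)}$. Uniformly over random free sets $S$, we have
\[
\df(S)\ge\E g(|S|/n)-o(1)\ge g(\E|S|/n)-o(1).
\]
\end{corollary}

\begin{proof}
For the first bound, apply Theorem~\ref{thm:entropy} and \eqref{eq:defkappa} to a uniformly random free $N$-set in a uniformly random order. For the second, use $H(S)\le\E\log Z(|S|)+O(\log n)$ and the convexity of $g$.
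\end{proof}

\section{Constructing the random set}\label{sec:construct}

\begin{theorem}\label{thm:construct}
Let $\rho$ be a smooth probability density supported in $K$. For every sufficiently small fixed $c>0$ and all large $n$, there is a random strongly free set $S\subset V$ with
\[
\E|S|\ge(1-O(c))\,cn,\qquad\df(S)\le(1+O(c))\,\frac{\cE(\rho)}{\pi^2}\,c^3.
\]
The implied constants depend only on $K$ and $\rho$.
\end{theorem}

\begin{proof}
Give $z\in V$ the mass $m(z)=c\rho(z/n)/n\le1/n$. The total mass is $(c+o(1))n$. In this proof, all lines pass through two points of $V$. Such a line has mass
\[
m(\ell)=c\,R\rho(\ell/n)/h(\ell)+O(1/n),\qquad\text{and also}\qquad m(\ell)=O(c/h(\ell)).
\]
Consequently, for every $z$,
\begin{equation}\label{eq:pencil}
\sum_{\ell\ni z}m(\ell)^2=O(c^2\log n),\qquad\sum_{\ell\ni z}m(\ell)^3=O(c^3).
\end{equation}
Order $V$ arbitrarily. Let $\Lambda(z)$ be the sum of $m(u)m(v)$ over $u<v<z$ with $u,v,z$ collinear. Then $\Lambda(z)=O(c^2\log n)$, and \eqref{eq:sum2} gives
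\begin{equation}\label{eq:triples}
\sum_zm(z)\Lambda(z)\le\frac16\sum_\ell m(\ell)^3=\Bigl(\frac{\cE(\rho)}{\pi^2}+o(1)\Bigr)c^3n\log n.
\end{equation}
The errors $O(1/n)$ in $m(\ell)$ contribute only $O(n)$ to this sum.

\paragraph{Removing triangles.}
Put $\delta=1/50$, and let $U$ contain each point of $V$ independently with probability $\sigma=n^{\delta-1}$. A line is \emph{rich} if it contains at least three points of $U$. Obtain $W$ from $U$ by deleting the corners of every nondegenerate triangle that has its corners in $U$ and three rich sides.

For every $z$ we have $\sum_{v\ne z}1/h(zv)=O(n\log n)$. For distinct $z,u\in V$ it follows that
\begin{equation}\label{eq:common}
\sum_{v\in V\setminus zu}\frac1{h(zv)h(uv)}=O(n^{7/8}\log n).
\end{equation}
Indeed, only $O(n^{1/2})$ points $v$ have both heights at most $n^{1/8}$, since $v$ is determined by the two lines. The other terms sum to $O(n^{-1/8}\cdot n\log n)$.

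A triangle with rich sides needs a further point of $U$ on each side, and these three points are distinct. Hence
\begin{equation}\label{eq:survive}
\PP(z\notin W\mid z\in U)=O\bigl(\sigma^5n^3\cdot n\log n\cdot n^{7/8}\log n\bigr)=O(n^{-1/40}\log^2n).
\end{equation}

\paragraph{The process.}
A \emph{block} is a line containing at least three points of $W$. Each block $\ell$ carries a factor $f_\ell$, initially $1$. Put $a(v)=m(v)/\sigma\le n^{-\delta}$. We visit the points of $W$ in order, and at the turn of $v$ we do the following.
\begin{itemize}
\item Let $w(v)$ be the product of the current factors of the blocks through $v$. Call $v$ \emph{admissible} if $w(v)\le n^{\delta/2}$ and each of these factors is at most $1+c$.
\item Put $r_v=a(v)w(v)$ if $v$ is admissible, and $r_v=0$ otherwise. Select $v$ with probability $r_v\le n^{-\delta/2}$, and let $Y_v$ be the indicator of selection.
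\item For each block $\ell\ni v$ that contained exactly one selected point before this turn, multiply $f_\ell$ by $(1-Y_v)/(1-r_v)$.
\end{itemize}
A second selection on a block makes its factor zero, so the set $S_0$ of selected points is free. A factor changes only at an admissible turn, so it always lies in $\{0\}\cup[1,1+2c]$.

\begin{claim}\label{cl:mart}
Fix $U$ and a set $Q\subset W$. Let $\mathcal B$ be a family of blocks, each containing exactly one point of $Q$, such that no point of $W\setminus Q$ lies on two of them. For $v\in Q$, let $b_v$ be the product of the factors of the blocks of $\mathcal B$ through $v$, taken just before the turn of $v$. Then $\E\prod_{v\in Q}b_v=1$. If $Q'\subset Q$, and constants $A_v$ always satisfy $r_v\le A_vb_v$ for $v\in Q'$, then
\[
\E\Bigl[\prod_{v\in Q'}Y_v\prod_{v\in Q\setminus Q'}b_v\Bigr]\le\prod_{v\in Q'}A_v.
\]
\end{claim}

\begin{poc}
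Freeze each $f_\ell$ with $\ell\in\mathcal B$ just before the turn of its point of $Q$. At the turn of a point of $Q$, none of these factors changes. At any other turn at most one changes, by a multiplier of conditional mean $1$. So their product is a martingale. For the inequality, multiply it by $\prod_{v\in Q'}A_v$. At the turn of each $v\in Q'$, replace the frozen term $A_vb_v$ by $Y_v$. The result is a supermartingale.
\end{poc}

\paragraph{The weight of a point.}
Fix $U$ and $z\in W$. The case $Q=\{z\}$ of the claim gives $\E w(z)=1$. For a block $\ell\ni z$, let $T_\ell$ be the sum of $r_v$ over those turns $v\in\ell$ before $z$ at which $\ell$ had exactly one selected point. If $w(z)>0$, then $\log f_\ell\le(1+o(1))T_\ell$ at the turn of $z$. Moreover, with $u,v$ ranging over $\ell\cap W$,
\[
T_\ell^{\,j}\le\sum_uY_u\Bigl(\sum_{u<v<z}r_v\Bigr)^j\qquad(j=1,2).
\]
Claim~\ref{cl:mart} applies to any $Q\subset\ell\cap W$, with $\mathcal B$ the family of all other blocks meeting $Q$. This is because a point of $W\setminus Q$ on two such blocks would be a corner of a triangle with rich sides. For this choice, $w(z)\le(1+2c)b_z$ and $r_v\le(1+c)a(v)b_v$. Expanding, and using $r_v^2\le n^{-\delta/2}r_v$, we obtain
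\begin{align*}
\E[w(z)T_\ell]&\le(1+O(c))\sum_{u<v<z}a(u)a(v),\\
\E[w(z)T_\ell^2]&\le O(1)\Bigl(\sum_{u<v<v'<z}a(u)a(v)a(v')+n^{-\delta/2}\sum_{u<v<z}a(u)a(v)\Bigr).
\end{align*}

Now let $U$ be random. Write $\E_z$ for expectation given $z\in U$, and set $w(z)=0$ if $z\notin W$. Enlarge the sums above from $W$ to $U$ and average over $U$, which turns each $a$ into $m$. Summing over $\ell$ and using \eqref{eq:pencil} gives
\begin{equation}\label{eq:wlogw}
\E_z[w(z)\log w(z)]\le(1+O(c))\Lambda(z),\qquad\E_z\Bigl[w(z)\sum_{\ell\ni z}T_\ell^2\Bigr]=O(c^3)+o(1).
\end{equation}
Note that $w\log w\ge0$, because $w\in\{0\}\cup[1,\infty)$.

Suppose that $w(z)>0$ and $z$ is not admissible. Then either $\log w(z)>\frac\delta2\log n$, or $T_\ell\ge c/2$ for some $\ell$. By \eqref{eq:wlogw} and Markov's inequality, these events contribute $O(c^2)$ and $O(c)+o(1)$ respectively to $\E_zw(z)$. By \eqref{eq:survive} we have $\E_zw(z)=1-o(1)$. Hence $\PP(z\in S_0)\ge(1-O(c))m(z)$, and so $\E|S_0|\ge(1-O(c))cn$.

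\paragraph{The entropy.}
The chain rule gives $H(S_0\mid U)\ge\E\sum_vr_v\log(1/r_v)$. A fixed set $B$ lies in $U$ with probability $\sigma^{|B|}$, and $S_0\subset U$ always. Therefore $I(S_0;U)\ge\E|S_0|\log(1/\sigma)$. Add these bounds, and use $\E|S_0|=\E\sum_vr_v$ together with $\sigma r_v\le w(v)/n$. This gives
\[
H(S_0)\ge\E\sum_vr_v\log\frac1{\sigma r_v}\ge\E|S_0|\log n-\sum_zm(z)\,\E_z[w(z)\log w(z)].
\]
By \eqref{eq:wlogw} and \eqref{eq:triples}, we conclude that $\df(S_0)\le(1+O(c))\cE(\rho)c^3/\pi^2$.

\paragraph{Removing circles.}
Let $Q\subset V$ be four concyclic points, and condition on $Q\subset U$. Call $U$ \emph{bad} if some point of $U\setminus Q$ lies on two rich lines that each contain exactly one point of $Q$. This requires three points of $U\setminus Q$. By \eqref{eq:common}, it has probability $O(\sigma^3n^2\cdot n^{7/8}\log n)=O(n^{3\delta-1/8}\log n)$.

If $U$ is not bad and $Q\subset W$, apply Claim~\ref{cl:mart} to all blocks containing exactly one point of $Q$. At most three other blocks pass through each $v\in Q$, so we may take $A_v=(1+c)^3a(v)$. If $U$ is bad, use $r_v\le n^{\delta/2}a(v)$ instead. Since $5\delta<1/8$, the two cases together give
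\[
\PP(Q\subset S_0)=O\Bigl(\prod_{v\in Q}m(v)\Bigr)=O(c^4n^{-4}).
\]
Ghosal, Goenka and Keevash \cite[Theorem 1.3]{GGK} proved that $[n]^2$ has $O(n^5)$ concyclic quadruples. The same therefore holds for $V$.

Delete one point from each concyclic quadruple of $S_0$, and call the remaining set $S$. We lose $O(c^4n)$ points in expectation. Subadditivity of entropy gives $\df(S)+\df(S_0\setminus S)\le\df(S_0)$, and Corollary~\ref{cor:upper} gives $\df(S_0\setminus S)\ge-o(1)$. So $S$ has both required properties.
\end{proof}

\section{Proofs of Theorems \ref{thm:random} and \ref{thm:count}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The upper bound follows from Corollary~\ref{cor:upper}. For the lower bound, put
\[
e(N)=\frac{N\log n-\log Z^\circ(N)}{n\log n}\ge-o(1).
\]
Since $(N+1)Z^\circ(N+1)\le|V|Z^\circ(N)$, we have $e(N')\ge e(N)-o(1)$ uniformly for $N'\ge N$.

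Fix a small $\tau>0$. By Lemma~\ref{lem:dual}, there is a smooth $\rho$ with $\cE(\rho)\le\pi^2(\gamma+\tau^3)$. For sufficiently small $c$, take $S$ from Theorem~\ref{thm:construct} and put $x=|S|/n$. Then, with implied constants depending only on $K$,
\[
\E x\ge(1-\tau^3)c,\qquad\max\{\E g(x),\,\E e(|S|)\}\le\df(S)+o(1)\le(\gamma+O(\tau^3))c^3.
\]
Hence the nonnegative quantity $g(x)-g(c)-g'(c)(x-c)$ has expectation $O(\tau^3c^3)$. When $x\le(1-\tau)c$ this quantity is at least $\gamma\tau^2c^3$, because $g''\ge2\gamma c$ on $[c/2,c]$. So $x>(1-\tau)c$ with probability $1-O(\tau)$.

The approximate monotonicity of $e$ now gives $e(\lfloor(1-\tau)cn\rfloor)\le(\gamma+O(\tau))c^3$. Here $(1-\tau)c$ ranges over all sufficiently small positive numbers. Taking $\tau$ small in terms of $\eps$ completes the proof.
\end{proof}

Theorem~\ref{thm:count} controls the entropy of a typical free set as a whole. For Theorem~\ref{thm:random} we need to control each of its parts, even a part chosen after the set has been seen.

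\begin{lemma}\label{lem:parts}
Let $\eps>0$, let $c>0$ be sufficiently small and fixed, and let $n$ be large. Let $S$ be a uniformly random strongly free set of size $N=\lfloor cn\rfloor$. If $F\subset S$ is any function of $S$ and $\E|F|=\theta N$, then
\[
\df(F)\le(\theta\gamma+\eps)c^3.
\]
\end{lemma}

\begin{proof}
Let $A,B,C$ be disjoint random subsets of $S$. Splitting a known subset of $S$ into two parts costs only $O(n)$ entropy. So submodularity of entropy gives
\begin{equation}\label{eq:super}
\df(A\cup B)+\df(A\cup C)\le\df(A)+\df(A\cup B\cup C)+o(1).
\end{equation}
Choose an integer $M\ge4\gamma/\eps$. By Theorem~\ref{thm:count}, for small $c$ we have $\df(S)\le g(c)+\xi$, where $\xi=\eps c^3/(4M)$.

Order $S$ uniformly at random, and cut it into consecutive pieces $S_1,\dots,S_M$ of sizes $N/M+O(1)$. Put $F_i=S_i\cap F$ and $G_i=S_i\setminus F$. Subscripts $<i$ and $\le i$ denote unions. Apply \eqref{eq:super} to the triples $(F_{<i},F_i,G_{<i})$ and $(S_{<i},F_i,G_i)$, and add the results:
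\begin{equation}\label{eq:step}
\df(F_{\le i})-\df(F_{<i})\le\df(S_{\le i})-\df(S_{<i}\cup G_i)+o(1).
\end{equation}
We bound the two terms on the right. By \eqref{eq:defkappa} and Theorem~\ref{thm:entropy},
\[
\df(S)-\df(S_{\le i})\ge g(c)-g(ci/M)-o(1),
\]
so $\df(S_{\le i})\le g(ci/M)+\xi+o(1)$. The free set $S_{<i}\cup G_i$ has expected size $(i-\theta)N/M+O(1)$. By Corollary~\ref{cor:upper}, its deficiency is at least $g(c(i-\theta)/M)-o(1)$.

Summing \eqref{eq:step} over $i$ and using $g'(s)\le3\gamma s^2$, we obtain
\[
\df(F)\le\sum_{i=1}^M\frac{\theta c}M\cdot3\gamma\Bigl(\frac{ci}M\Bigr)^2+M\xi+o(1)\le\theta\gamma c^3\Bigl(1+\frac2M\Bigr)+\frac{\eps c^3}4+o(1).
\]
The lemma follows from the choice of $M$.
\end{proof}

An increasing family $\mathcal F$ of subsets of $V$ is \emph{$q$-small} if there is a family $\mathcal G$ such that every member of $\mathcal F$ contains a member of $\mathcal G$ and $\sum_{G\in\mathcal G}q^{|G|}\le\frac12$. We use the solution of the Kahn--Kalai conjecture in the following form.

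\begin{theorem}[Park--Pham \cite{PP}]\label{thm:PP}
There is an absolute constant $L$ with the following property. If a nontrivial increasing family $\mathcal F\subset2^V$ is not $q$-small, then a binomial random subset of $V$ of density $\min\{1,Lq\log|V|\}$ belongs to $\mathcal F$ with probability at least $\frac12$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
For the upper bound, put $c=(1+\eps)\sqrt{\beta/\gamma}$. If $\beta$ is small, then $g(c)>\beta c$. By Corollary~\ref{cor:upper}, the expected number of free subsets of $V_\beta$ of size $\lfloor cn\rfloor$ is at most $n^{(\beta c-g(c)+o(1))n}$, which tends to zero.

For the lower bound, fix a small $\tau>0$ and then take $\beta$ sufficiently small. Define $c$ by $\gamma c^2=(1-3\tau)\beta$, and put
\[
N=\lfloor cn\rfloor,\qquad N'=\lceil(1-\tau)N\rceil,\qquad q=n^{(1-\tau)\beta-1}.
\]
Let $\mathcal F$ consist of the subsets of $V$ that contain a strongly free set of size $N'$. This family is increasing, and it is nontrivial by Theorem~\ref{thm:count}.

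\begin{claim}\label{cl:notsmall}
For large $n$, the family $\mathcal F$ is not $q$-small.
\end{claim}

\begin{poc}
Suppose that $\mathcal G$ witnesses $q$-smallness. Note that $\varnothing\notin\mathcal G$. Let $S$ be a uniformly random strongly free $N$-set. As long as at least $N'$ of its points remain, the remaining set lies in $\mathcal F$, so we may remove a member of $\mathcal G$ from it. Do this by a fixed rule until fewer than $N'$ points remain, and let $F$ be the set of removed points. Then $\E|F|=\theta N$ with $\theta\ge\tau-o(1)$.

Every value of $F$ is a disjoint union of members of $\mathcal G$. So the sum of $q^{|F|}$ over all values of $F$ is at most $\prod_{G\in\mathcal G}(1+q^{|G|})\le\sqrt e$. Gibbs' inequality gives $H(F)\le\E|F|\log(1/q)+\frac12$, and hence
\[
\df(F)\ge(1-\tau)\beta\theta c-o(1).
\]
On the other hand, Lemma~\ref{lem:parts} with $\gamma\tau^2$ in place of $\eps$ gives $\df(F)\le(\theta+\tau^2)\gamma c^3$. Dividing by $\theta c$, we find
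\[
(1-\tau)\beta\le(1+\tau)\gamma c^2+o(1)=(1-2\tau-3\tau^2)\beta+o(1),
\]
which is false for large $n$.
\end{poc}

Since $n^{\beta-1}=n^{\tau\beta}q$, we can couple $V_\beta$ so that it contains $\lceil\log n\rceil$ independent random subsets of density $Lq\log|V|$. By Theorem~\ref{thm:PP}, with probability $1-o(1)$ at least one of them lies in $\mathcal F$. In that case
\[
\ex(V_\beta;3,4)\ge N'\ge(1-\tau)\sqrt{1-3\tau}\,\sqrt{\beta/\gamma}\;n-1.
\]
Taking $\tau$ small in terms of $\eps$ completes the proof.
\end{proof}

\noindent\textbf{Remark.} The following is a heuristic, not a theorem. In the full grid, a set of size $cn$ with profile $\rho$ must also respect the limit of two points on each row, column and diagonal. In the proof of Proposition~\ref{prop:values}, take $\psi(y)=1+0.04(3y^2-1)$. Then $\cE(\rho)<2.926$. At $c=1.83$ every line has expected load below $2$, while $c-\cE(\rho)c^3/\pi^2$ is still positive. So the corrected first moment calculation suggests that $\ex([n]^2;3)>1.83n$ for large $n$, which would contradict the Guy--Kelly conjecture.

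\end{document}
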